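\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title[Limit theorems for watermelons without wall]
{A short proof of the limit theorems for watermelons without wall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, elementary proof of Feierl's theorems on $p$-watermelons
without wall: the limit laws of the height and the range, and two-term
asymptotics for all moments of the height. Along the way we correct the second
coefficient for the higher moments and obtain a rate of convergence for the range.
\end{abstract}
\maketitle

\section{Introduction}

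Fisher's \emph{vicious walkers}~\cite{Fisher} are random walkers that are
forbidden to meet. When they move on a line and step simultaneously, their
trajectories form a family of disjoint lattice paths. We are concerned with the
following families. A \emph{$p$-watermelon of length $2n$} consists of paths
$P_0,\dots,P_{p-1}$ in $\Z^2$ such that
\begin{itemize}
\item $P_i$ leads from $(0,2i)$ to $(2n,2i)$,
\item every step is $(1,1)$ or $(1,-1)$, and
\item no lattice point lies on two of the paths.
\end{itemize}
There is no wall, so negative ordinates are allowed. For a watermelon chosen
uniformly at random, the \emph{height} $H_{n,p}$ is the largest ordinate visited,
and the \emph{range} $R_{n,p}$ is the largest ordinate minus the smallest.

Exact and asymptotic counts of watermelons can be found in~\cite{GOV,KGV}, and
Bonichon and Mosbah~\cite{BM} investigated their height by simulation. In the
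presence of a wall, the average height was found by de Bruijn, Knuth and
Rice~\cite{BKR} for $p=1$, by Fulmek~\cite{Fulmek} for $p=2$, and by
Feierl~\cite{FeierlWall} for all $p$. For the continuous model of
non-intersecting Brownian bridges, the law of the maximum is studied
in~\cite{SMCR,KIK}. Izumi and Katori~\cite{IK} computed the joint law of maximum
and minimum, and Nguyen and Remenik~\cite{NR} linked the maximum to the Laguerre
orthogonal ensemble. These continuous results do not supply second-order terms
for the lattice model.

The lattice model without wall was settled by Feierl~\cite{Feierl}. He found the
limit laws of $H_{n,p}$ and $R_{n,p}$, and the first two terms in the asymptotics
of every moment of $H_{n,p}$. His starting point is a determinant of binomial
coefficients whose leading terms cancel heavily. To control the cancellation he
expands the entries to arbitrary order in auxiliary variables. The second term of
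the moments then requires a further determinant, an identity that recognises it
as a derivative of the first, and Mellin transforms.

In this paper we prove all three results (Theorems~\ref{thm:height},
\ref{thm:moments} and~\ref{thm:range}) without these steps. We regard the matrix
of binomial coefficients as a bilinear form on the polynomials of degree less than
$p$, and pass from the basis $z^i$ to the basis $(z-1)^i(z+1)^{p-1-i}$. This
carries out the cancellation exactly, so that limits can be taken entry by entry.
Moreover, once the height is measured from the axis of symmetry $y=p-1$, the error
in each entry is $O(n^{-1})$. There is thus no correction of order $n^{-1/2}$ to
compute, and the moments follow from the trapezoidal rule. For $s\ge2$ and
$p\ge2$, our second coefficient for the $s$-th moment differs from the one printed
in~\cite{Feierl}, where a factor $s$ has been lost; see
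Remark~\ref{rem:correction}.

The tools are classical. The change of basis is a form of the Fischer--Frobenius
transformation from Toeplitz to Hankel matrices~\cite{Iohvidov}, and its matrix is
a Krawtchouk matrix~\cite{FK}. Lemma~\ref{lem:entries} is a uniform version of the
limit from Krawtchouk to Hermite polynomials~\cite[\S2.82]{Szego}. The initial
determinant, and the sums by which moments and range are expressed, are as
in~\cite{Feierl}. A shift of the height that reduces the error to $O(n^{-1})$
already occurs for watermelons with wall~\cite[Theorem~2]{FeierlWall}. What we add
is the use of this change of basis for the problem at hand.

Section~\ref{sec:prelim} contains the exact formula and the estimate for its
entries. Section~\ref{sec:height} deals with the limit law and the moments of the
height, and Section~\ref{sec:range} with the range.

\section{Preliminaries}\label{sec:prelim}

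Throughout, $p\ge1$ is fixed and
\[
q=p-1,\qquad N=n+q .
\]
All determinants are indexed by $0\le i,j\le q$. Implied constants may depend on
$p$, and on the fixed parameter $s$ or $t$ of the theorem being proved. Let $U$
and $V$ be the largest distances that the watermelon reaches above and below the
line $y=q$. Then
\[
H_{n,p}=U+q,\qquad R_{n,p}=U+V,\qquad U,V\ge q .
\]

Apart from the reflection principle~\cite[Chapter~III]{Feller}, the only
combinatorial input is the Lindstr\"om--Gessel--Viennot
lemma~\cite{Lindstrom,GV}, in the following form. Let $A_0,\dots,A_q$ and
$E_0,\dots,E_q$ be vertices of a finite acyclic directed graph, and suppose that
vertex-disjoint paths from the $A$'s to the $E$'s necessarily join $A_i$ to $E_i$.
Then the number of such families of paths is the determinant whose $(i,j)$ entry
counts the paths from $A_i$ to $E_j$. The hypothesis holds for watermelons: at
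each time all ordinates have the same parity, so two paths cannot change order
without meeting.

Write $[z^m]$ for the coefficient of $z^m$. For $0\le r\le 2q$ and $m\in\Z$ put
\[
G_r(z)=(z-1)^r(z+1)^{2N-r},\qquad
k_r(m)=\frac{(2\sqrt n)^r}{\binom{2N}{N}}\,[z^{N+m}]\,G_r(z).
\]

\begin{lemma}\label{lem:exact}
For integers $a,b\ge q$ with $L=a+b>0$ we have
\begin{align}
\P\{U<a,\ V<b\}
&=\frac{\det\Bigl(\sum_{\ell\in\Z}\bigl((-1)^ik_{i+j}(\ell L)
   -k_{i+j}(\ell L+a)\bigr)\Bigr)}{\det\bigl((-1)^ik_{i+j}(0)\bigr)},
\label{eq:strip}\\
\P\{U<a\}
&=\frac{\det\bigl((-1)^ik_{i+j}(0)-k_{i+j}(a)\bigr)}
       {\det\bigl((-1)^ik_{i+j}(0)\bigr)}.
\label{eq:half}
\end{align}
\end{lemma}

\begin{proof}
If $a,b>q$, repeated reflection in the lines $y=q+a$ and $y=q-b$ shows that the
number of paths from $(0,2i)$ to $(2n,2j)$ touching neither line is
\begin{equation}\label{eq:reflection}
\sum_{\ell\in\Z}\left(\binom{2n}{n+\ell L+i-j}
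-\binom{2n}{n+\ell L+a+q-i-j}\right).
\end{equation}
So the determinant of these numbers counts the watermelons with $U<a$ and $V<b$.
This remains true if $a=q$ or $b=q$, when there are no such watermelons and row
$q$, respectively row $0$, vanishes. The number of all watermelons is
$\det\bigl(\binom{2n}{n+i-j}\bigr)$.

For polynomials $f,g$ of degree at most $q$, define
\[
\langle f,g\rangle_m=[z^{N+m}]\,(z+1)^{2n}f(z)g(z),\qquad f^*(z)=z^qf(1/z).
\]
Since $\langle z^i,z^j\rangle_m=\binom{2n}{n+m+q-i-j}$, our two counts are the
determinants of the bilinear forms
\[
\sum_{\ell\in\Z}\bigl(\langle f^*,g\rangle_{\ell L}
-\langle f,g\rangle_{\ell L+a}\bigr)
\qquad\text{and}\qquad \langle f^*,g\rangle_0
\]
in the basis $1,z,\dots,z^q$. Their quotient does not depend on the basis. The
polynomials
\[
e_i(z)=(2\sqrt n)^i(z-1)^i(z+1)^{q-i},\qquad 0\le i\le q,
\]
form a basis, as they vanish to different orders at $z=1$, and they satisfy
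\[
e_i^*=(-1)^ie_i,\qquad \langle e_i,e_j\rangle_m=\binom{2N}{N}k_{i+j}(m).
\]
This gives~\eqref{eq:strip}. If only the upper line is present, a single
reflection gives the term $\ell=0$ of~\eqref{eq:reflection}, and we
obtain~\eqref{eq:half} in the same way.
\end{proof}

Let $H_r(x)$ be the $r$-th Hermite polynomial, and write
\[
\phi_r(x)=H_r(x)e^{-x^2}=\Bigl(-\frac{d}{dx}\Bigr)^re^{-x^2}.
\]
Differentiating $\phi_1=2x\phi_0$ repeatedly yields
$\phi_{r+1}=2x\phi_r-2r\phi_{r-1}$. Here and below, terms with a factor $r$ are
omitted when $r=0$.

\begin{lemma}\label{lem:entries}
Let $0\le r\le2q$. Uniformly for $m\in\Z$, and with $x=m/\sqrt n$,
\[
k_r(m)=\phi_r(x)+O\bigl(n^{-1}(1+|x|)^{r+4}e^{-x^2}\bigr).
\]
\end{lemma}

\begin{proof}
We begin with $k_0(m)=\binom{2N}{N+m}/\binom{2N}{N}$, and may assume $m\ge0$.
If $m>N$, then $k_0(m)=0$ and $x^2/n>1$, so the claim is trivial. Otherwise
\[
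k_0(m)=\prod_{j=1}^m\frac{1-u_j}{1+u_j},\qquad u_j=\frac{2j-1}{2N+1}.
\]
For $0\le u<1$ we have $(1-u^3)e^{-2u}\le\frac{1-u}{1+u}\le e^{-2u}$, because
$e^{2u}\ge(1+u)(1+u+u^2)$ and $\log\frac{1+u}{1-u}\ge2u$. Furthermore,
\[
2\sum_{j=1}^m u_j=\frac{m^2}{N+\frac12}=x^2+O(x^2/n),\qquad
\sum_{j=1}^m u_j^3=O(x^4/n).
\]
As $x^2/n$ is bounded for $m\le N$, it follows that
$k_0(m)=e^{-x^2}\bigl(1+O((x^2+x^4)/n)\bigr)$.

Now let $r<2q$. Differentiating $G_r$ and writing $2z=(z-1)+(z+1)$, we find
\[
2zG_r'=2NG_r+(2N-r)G_{r+1}+rG_{r-1}.
\]
Comparison of the coefficients of $z^{N+m}$ gives
\begin{equation}\label{eq:recurrence}
\Bigl(1+\frac{2q-r}{2n}\Bigr)k_{r+1}(m)=2x\,k_r(m)-2r\,k_{r-1}(m).
\end{equation}
Up to the factor $1+O(n^{-1})$ on the left, this is the recurrence for
$\phi_r(x)$. The lemma follows by induction on $r$.
\end{proof}

We abbreviate the largest of these error bounds to $O(\eps(x)/n)$, where
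\[
\eps(x)=(1+|x|)^{2q+4}e^{-x^2}.
\]

\begin{lemma}\label{lem:constant}
Let $c_p=2^{\binom p2}\prod_{j=0}^{p-1}j!$. Then
$\det\bigl((-1)^iH_{i+j}(0)\bigr)=c_p$, and consequently the denominator in
Lemma~\ref{lem:exact} equals $c_p+O(n^{-1})$.
\end{lemma}

\begin{proof}
By Taylor's formula, $(-1)^iH_{i+j}(0)/(i!\,j!)$ is the coefficient of $x^iy^j$ in
$e^{-(x-y)^2}=e^{-x^2}e^{2xy}e^{-y^2}$. The factors $e^{-x^2}$ and $e^{-y^2}$
multiply the coefficient matrix of $e^{2xy}$ by triangular matrices with unit
diagonal. That matrix is diagonal with entries $2^j/j!$, which proves the
evaluation. The second assertion follows from Lemma~\ref{lem:entries} with $m=0$.
\end{proof}

\section{Height}\label{sec:height}

As in~\cite{Feierl}, we set
\[
\kappa_p(x)=1-\frac1{c_p}\det\bigl((-1)^iH_{i+j}(0)-H_{i+j}(x)e^{-x^2}\bigr).
\]
By Lemma~\ref{lem:constant}, $\kappa_p$ is a finite linear combination of
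functions $x^\nu e^{-\lambda x^2}$ with integers $\nu\ge0$ and $\lambda\ge1$. Also
$\kappa_p(0)=1$, since row $0$ vanishes at $x=0$.

\begin{lemma}\label{lem:tail}
Uniformly for integers $a\ge q$, and with $x=a/\sqrt n$,
\[
\P\{U\ge a\}=\kappa_p(x)+O\bigl(\eps(x)/n\bigr).
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:half}, the probability is $\bigl(\det A-\det(A-B)\bigr)/\det A$ with
$A=\bigl((-1)^ik_{i+j}(0)\bigr)$ and $B=\bigl(k_{i+j}(a)\bigr)$. The same
expression with $\bigl((-1)^i\phi_{i+j}(0)\bigr)$ and $\bigl(\phi_{i+j}(x)\bigr)$
in place of $A$ and $B$ is $\kappa_p(x)$. By Lemma~\ref{lem:entries}, all entries
are bounded, those of $B$ are $O(\eps(x))$, and this replacement changes the
entries of $A$ by $O(1/n)$ and those of $B$ by $O(\eps(x)/n)$. Every monomial of
the numerator contains an entry of $B$. Hence the numerator is $O(\eps(x))$ and
changes by $O(\eps(x)/n)$, while the denominator changes from $c_p+O(1/n)$ to $c_p$.
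\end{proof}

\begin{theorem}\label{thm:height}
Fix $t>0$. As $n\to\infty$,
\[
\P\left\{\frac{H_{n,p}+1}{\sqrt n}\le t\right\}
=\frac{1}{c_p}\det\bigl((-1)^iH_{i+j}(0)-H_{i+j}(t)e^{-t^2}\bigr)
+O\bigl(n^{-1/2}e^{-t^2}\bigr).
\]
\end{theorem}

\begin{proof}
The event is $\{U<a\}$ with $a=\lfloor t\sqrt n\rfloor-q$. Since
$a/\sqrt n=t+O(n^{-1/2})$ and $\kappa_p$ is smooth, Lemma~\ref{lem:tail} shows that
its probability is $1-\kappa_p(t)+O(n^{-1/2})$. For fixed $t$ this is the assertion.
\end{proof}

We turn to the moments. Those of the limit law are
\[
\mu_0=1,\qquad \mu_s=s\int_0^\infty x^{s-1}\kappa_p(x)\,dx\quad(s\ge1).
\]
The operator $\Xi_1$ of~\cite{Feierl} sends $h^\nu e^{-\lambda h^2}$ to
$\frac12\Gamma\bigl(\frac{\nu+1}2\bigr)\lambda^{-(\nu+1)/2}$, so it is integration
over $(0,\infty)$. In that notation, $\mu_s=s\,\Xi_1(\kappa_ph^{s-1})$ for $s\ge1$.

\begin{theorem}\label{thm:moments}
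Fix an integer $s\ge1$. As $n\to\infty$,
\[
\E\bigl(H_{n,p}^s\bigr)=\mu_s\,n^{s/2}
+s\Bigl(p-\frac32\Bigr)\mu_{s-1}\,n^{(s-1)/2}+O\bigl(n^{s/2-1}\bigr).
\]
In particular, $\E(H_{n,p})=\mu_1\sqrt n+p-\frac32+O(n^{-1/2})$.
\end{theorem}

\begin{proof}
Put $w(a)=(a+q)^s-(a+q-1)^s$. Since $H_{n,p}=U+q$,
\begin{equation}\label{eq:moment}
\E\bigl(H_{n,p}^s\bigr)=q^s+\sum_{a\ge1}w(a)\,\P\{U\ge a\}
=q^s+\sum_{a\ge1}w(a)\,\kappa_p\Bigl(\frac a{\sqrt n}\Bigr)+O\bigl(n^{s/2-1}\bigr).
\end{equation}
Indeed, for $a\ge q$ the errors from Lemma~\ref{lem:tail} add up to
$O\bigl(n^{-1}\sum_{a\ge1}a^{s-1}\eps(a/\sqrt n)\bigr)=O(n^{s/2-1})$, and for the
finitely many $a<q$ we have $\P\{U\ge a\}=1=\kappa_p(a/\sqrt n)+O(n^{-1/2})$.

The trapezoidal rule with step $\delta$ approximates $\int_0^\infty g$ with an
error of at most $\frac{\delta^2}8\int_0^\infty|g''|$. We apply it with
$\delta=n^{-1/2}$ to $g(x)=x^\nu\kappa_p(x)$, where $\nu\ge0$ is an integer, and
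obtain
\begin{equation}\label{eq:trapezoid}
\sum_{a\ge1}a^\nu\kappa_p\Bigl(\frac a{\sqrt n}\Bigr)
=\frac{\mu_{\nu+1}}{\nu+1}\,n^{(\nu+1)/2}-\frac{g(0)}2
+O\bigl(n^{(\nu-1)/2}\bigr).
\end{equation}
Here $g(0)=1$ if $\nu=0$, and $g(0)=0$ otherwise.

For $s=1$ we have $w=1$, and the constant term in~\eqref{eq:moment} becomes
$q-\frac12=p-\frac32$. For $s\ge2$,
\[
w(a)=s\,a^{s-1}+s(s-1)\Bigl(p-\frac32\Bigr)a^{s-2}+(\text{lower powers of }a).
\]
By~\eqref{eq:trapezoid}, the first two summands produce the two terms of the
theorem. The lower powers and all constants contribute $O(n^{s/2-1})$.
\end{proof}

\begin{remark}\label{rem:correction}
In \cite[Theorem~2]{Feierl} the coefficient of $n^{(s-1)/2}$ is printed as
$(p-1-\frac s2)\mu_{s-1}$, whereas ours is $(s(p-1)-\frac s2)\mu_{s-1}$. They agree
only if $s=1$ or $p=1$. The cause is the last step in the proof of
\cite[Lemma~5]{Feierl}, where the factor $s$ of $sh^{s-1}$ is dropped from the term
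$\tau_ph^{s-1}$. With that factor restored, the final computation there yields
our coefficient.

The case $p=s=2$ allows an exact check, which is not needed for the proofs. Here
$N=n+1$, and~\eqref{eq:half} and~\eqref{eq:recurrence} give
\[
\P\{U\ge a\}=\frac{2a^2}{N}k_0(a)+\Bigl(1-\frac{a^2}{N^2}\Bigr)k_0(a)^2,
\qquad a\ge1 .
\]
Taking differences in $m$, one verifies that
\begin{align*}
\sum_{a\ge m}a^3k_0(a)&=\tfrac12(N+m)(m^2-m+N)\,k_0(m),\\
\sum_{a\ge m}a(N^2-a^2)k_0(a)^2&=\frac{(N+m)^2(N+m-1)(N-m)}{4N-2}\,k_0(m)^2 .
\end{align*}
Therefore
\[
\E\bigl(H_{n,2}^2\bigr)-\E(H_{n,2})=\sum_{a\ge1}2a\,\P\{U\ge a\}
=2(n+1)+\frac{n(n+1)}{2n+1}.
\]
So the second moment contains the term $\mu_1\sqrt n$, with
$\mu_1=\frac{2+\sqrt2}{4}\sqrt\pi$. This agrees with Theorem~\ref{thm:moments},
while the printed coefficient is zero.
\end{remark}

\section{Range}\label{sec:range}

For $z>0$ and $w\in\R$ define
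\[
T_p(z,w)=\det\Bigl(\sum_{\ell\in\Z}\bigl((-1)^i\phi_{i+j}(\ell z)
-\phi_{i+j}(\ell z+w)\bigr)\Bigr).
\]
The series and their termwise derivatives converge locally uniformly, so $T_p$ is
smooth.

\begin{theorem}\label{thm:range}
Fix $t>0$. As $n\to\infty$,
\[
\P\left\{\frac{R_{n,p}+1}{\sqrt n}\le t\right\}
=\frac1{c_p}\int_0^t\frac{\partial T_p}{\partial z}(t,w)\,dw+O\bigl(n^{-1/2}\bigr).
\]
\end{theorem}

\begin{proof}
The sum $\sum_{\ell}\eps(\ell z+w)$ is bounded for $z\ge t/2$ and $w\in\R$. Hence
\eqref{eq:strip} and Lemmas~\ref{lem:entries} and~\ref{lem:constant} give
\begin{equation}\label{eq:joint}
\P\{U<a,\ V<b\}=\frac1{c_p}T_p\Bigl(\frac{a+b}{\sqrt n},\frac a{\sqrt n}\Bigr)
+O(n^{-1}),
\end{equation}
uniformly for $a,b\ge q$ with $a+b\ge t\sqrt n/2$. Let $L=\lfloor t\sqrt n\rfloor$,
so that the event in question is $\{U+V<L\}$. Splitting it according to the value
$V=L-a$, we get
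\begin{align*}
\P\{U+V<L\}
&=\sum_{a=q+1}^{L-q}\bigl(\P\{U<a,\ V<L-a+1\}-\P\{U<a,\ V<L-a\}\bigr)\\
&=\frac1{c_p}\sum_{a=q+1}^{L-q}\left(\frac1{\sqrt n}\,
\frac{\partial T_p}{\partial z}\Bigl(t,\frac a{\sqrt n}\Bigr)+O(n^{-1})\right)
\end{align*}
by~\eqref{eq:joint} and Taylor's formula. There are $O(\sqrt n)$ summands, so the
errors add up to $O(n^{-1/2})$. The main terms form a Riemann sum of mesh
$n^{-1/2}$ for a smooth function, which differs from the integral over $[0,t]$ by
$O(n^{-1/2})$.
\end{proof}

\begin{remark}
The convergence in Theorem~\ref{thm:range} is \cite[Theorem~3]{Feierl}, where no
rate is given. The main term of~\eqref{eq:joint} is the joint distribution function
found for Brownian bridges in \cite[Theorem~2.1]{IK}. Because the error
in~\eqref{eq:joint} is $O(n^{-1})$, it can be summed over $O(\sqrt n)$ values of
$a$ without any cancellation.
\end{remark}

\end{document}
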